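\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}
\newcommand{\E}{\mathbb E}
\newcommand{\bN}{\mathbf N}

\begin{document}
\title[Conjugacy Classes of Word Values]{Bounded Conjugacy Classes of \\ Commutators and Other Word Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} By a 1954 theorem of B. H. Neumann, a group whose conjugacy classes have bounded size has finite derived group. Dierings and Shumyatsky proved that $|G''|\leq n^{54n^{14}}$ if $|x^G|\leq n$ for all commutators $x$. They left open whether $G''$ is finite when only $|x^{G'}|$ is bounded. We prove the following.

If $|x^{G'}|\leq n$ for all commutators $x\in G$, then $|G''|\leq n^{28\log_2n}$. This is optimal apart from the constant $28$, and a bound of the same form holds for every multilinear commutator word.

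If $w$ is an arbitrary word and $|x^G|\leq n$ for all $w$-values $x\in G$, then the verbal subgroup $w(G)$ has finite derived group of bounded order. Here $x^G$ cannot in general be replaced by $x^{w(G)}$.
\end{abstract}

\maketitle

\section{Introduction}

For an element $x$ and a subgroup $H$ of a group $G$, let $x^H$ be the set of conjugates of $x$ by elements of $H$. We write $\log$ for the logarithm to base $2$. Groups in which $|x^G|\leq n$ for some $n$ and all $x\in G$ are known as BFC-groups. B. H. Neumann showed that their derived groups are finite \cite{bhn}. Wiegold \cite{wie} gave an explicit estimate and conjectured that $|G'|\leq n^{(1+\log n)/2}$. Guralnick and Mar\'oti \cite{gumaroti} proved that $|G'|\leq n^{(7+\log n)/2}$.

Dierings and Shumyatsky \cite{dieshu} imposed the restriction on commutators only. They proved that $|G''|\leq n^{54n^{14}}$ if $|x^G|\leq n$ for all commutators $x$. Under the weaker assumption $|x^{G'}|\leq n$ they proved that $|\gamma_3(G')|\leq n^{12n^{10}}$, and left open whether $G''$ is finite. Our first result answers this question and improves both estimates.

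\begin{theorem}\label{main} Let $G$ be a group such that $|x^{G'}|\leq n$ for every commutator $x\in G$. Then $G''$ is finite and $|G''|\leq n^{28\log n}$.
\end{theorem}

For infinitely many $n$ there is a group with $|G''|>n^{(\log n-3)/2}$ in which every commutator has at most $n$ conjugates in the whole of $G$ (see Section 3). Thus, under either assumption, the largest possible order of $G''$ is $n^{\Theta(\log n)}$, as in Neumann's theorem.

Given a word $w$, let $w(G)$ be the subgroup generated by the $w$-values in $G$. The multilinear commutators are defined recursively: a single variable is one, and so is $[u,v]$ whenever $u$ and $v$ are multilinear commutators in disjoint sets of variables. Detomi, Morigi and Shumyatsky \cite{dms} extended the results of \cite{dieshu} to such words $w$. They showed that $w(G)'$ has bounded order if $|x^G|\leq n$ for all $w$-values $x$, and that $[w(w(G)),w(G)]$ has bounded order if $|x^{w(G)}|\leq n$ for all $w$-values $x$. For $w=x^2$, the latter assumption is known to bound the order of $\gamma_3(w(G))$ \cite{squares}. Further variations can be found in \cite{acshu,dms2}. We obtain the stronger conclusion from the weaker assumption.

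\begin{theorem}\label{multi} Let $w$ be a multilinear commutator or the word $x^2$. There is a constant $c_w$ with the following property. If $G$ is a group such that $|x^{w(G)}|\leq n$ for every $w$-value $x\in G$, then $|w(G)'|\leq n^{c_w\log n}$.
\end{theorem}

For each of these words the bound is again optimal apart from the constant. It was considered unlikely in \cite{dms} that such results hold for arbitrary words. However, the main theorem of \cite{dieshu} does extend to all of them.

\begin{theorem}\label{any} Let $w$ be any word, of length $l\geq1$ in $k$ variables, and let $G$ be a group such that $|x^G|\leq n$ for every $w$-value $x\in G$. Then $w(G)'$ is finite, and
$$|w(G)'|\leq n^{7c\log n},\qquad\text{where } c=\min\{n^l,(n!)^k\}.$$
\end{theorem}

The natural common generalization of Theorems \ref{multi} and \ref{any} is false.

\begin{theorem}\label{counter} Let $e$ be a sufficiently large odd integer and $p$ a prime divisor of $e$. There is a two-generator group $G$ such that, for $w=x^e$, we have $|x^{w(G)}|\leq p$ for every $w$-value $x$, while $w(G)'$ is infinite.
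\end{theorem}

We do not determine the best constant in the exponent in Theorem \ref{main}; our results place it between $1/2$ and $28$. Nor do we know whether the bound in Theorem \ref{any} can always be reduced to the form in Theorem \ref{multi}. The explicit bounds use one consequence of the classification of finite simple groups, namely that the Schur multiplier of a nonabelian finite simple group $S$ has order at most $|S|$ (see \cite[Section 6.1]{gls}). The finiteness statements do not depend on it.

\section{Proofs}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For $x\in H$, the subgroup $[H,x]$ generated by all $[h,x]$ with $h\in H$ is normal in $H$. We freely use the identities
$$[xy,z]=[x,z]^y[y,z],\quad [x,yz]=[x,y][x^y,z],\quad [x,y^{-1}]=[x^{y^{-1}},y]^{-1}.$$

The plan is to find a subgroup $K$ of $H=w(G)$, generated by few $w$-values, such that $K'=H'$. The first lemma then bounds the order of $K'$. The choice of normal subgroup in its proof is suggested by the quasi-minimal normal subgroups of Nikolov and Segal \cite{nise}.

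\begin{lemma}\label{count} Let $K=\langle y_1,\dots,y_d\rangle$, where each class $y_i^K$ is finite. Then $|K'|\leq\prod_{i}|y_i^K|^2$.
\end{lemma}
\begin{proof} The center $Z$ of $K$ has finite index, so $K'$ is finite by Schur's theorem \cite[10.1.4]{Rob}. We use induction on $|K'|$ and assume that $K'\neq1$. If $B$ is normal in $K$, then $|y^K|$ is the product of $|y^K\cap yB|$ and the size of the class of $yB$ in $K/B$. Hence it suffices to find a nontrivial normal subgroup $B$ of $K$, contained in $K'$, such that
\begin{equation}\label{goal} |B|\leq\prod_i|y_i^K\cap y_iB|^2.\end{equation}
Let $A/Z$ be a minimal normal subgroup of $K/Z$ and put $B=[A,K]$. Then $1\neq B\leq K'$.

Suppose first that $B\leq Z$. The map $a\mapsto[a,y_i]$ is then a homomorphism from $A$ onto a subgroup $B_i$ of $B$, and $y_iB_i=y_i^A\subseteq y_i^K\cap y_iB$. Since $B=B_1\cdots B_d$, we obtain (\ref{goal}).

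Now suppose that $B\not\leq Z$. Then $A=BZ$. So $B=[B,K]$, and $V=B/(B\cap Z)$ is a chief factor of $K$. Put $m=\prod_i|y_i^B|$. As $y_i^B\subseteq y_i^K\cap y_iB$, it is enough to show that $|B|\leq m^2$. The subgroups $C_B(y_i)$ intersect in $B\cap Z$, whence $|V|\leq m$.

Assume that $V$ is abelian, so that $B'\leq Z$. The abelian group $\bar B=B/B'$ satisfies $\bar B=[\bar B,K]=\prod_i[\bar B,y_i]$, and
$$|[\bar B,y_i]|=[\bar B:C_{\bar B}(y_i)]\leq|y_i^B|.$$
Thus $|\bar B|\leq m$. Choose $b\in B\setminus Z$. The central subgroup $[B,b]$ is a homomorphic image of $V$. The elements $g\in B$ with $[B,g]\leq[B,b]$ form a normal subgroup of $K$ properly containing $B\cap Z$, so they exhaust $B$. Hence $B'=[B,b]$ has order at most $m$, and $|B|\leq m^2$.

Finally, assume that $V$ is a direct product of nonabelian simple groups. Then $B=B'(B\cap Z)$, and so $B=[B,K]\leq B'$. Thus $B$ is a perfect central extension of $V$, and $B\cap Z$ is a quotient of the Schur multiplier of $V$. This multiplier is the direct product of the multipliers of the simple factors. Therefore $|B\cap Z|\leq|V|$, and again $|B|\leq m^2$.
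\end{proof}

The following setting covers all our positive results. Throughout, a list of subgroups $C_1,\dots,C_t$ may contain repetitions, which are counted with multiplicity.

\begin{hypothesis}\label{hyp} Let $H$ be a group generated by a set $X$ such that $|x^H|\leq n$ for all $x\in X$. Call a subgroup of $H$ admissible if it is the setwise stabilizer, under conjugation, of a nonempty proper subset of a class $x^H$ with $x\in X$. Suppose that $c\geq1$ and that, for any admissible subgroups $C_1,\dots,C_t$, some element of $X$ lies outside at least $t/c$ of them.
\end{hypothesis}

Note that admissible subgroups are proper and have finite index in $H$.

\begin{lemma}\label{chain} Assume Hypothesis \ref{hyp}. There are $z_1,\dots,z_m\in X$, with $m\leq c\log n$, such that $H'=[H,z_1]\cdots[H,z_m]$.
\end{lemma}
\begin{proof} Let $z_1,\dots,z_m\in X$ be such that the normal subgroups $T_i=[H,z_1]\cdots[H,z_i]$ form a strictly increasing chain $1=T_0<T_1<\dots<T_m$. Since $z_i$ is not central modulo $T_{i-1}$, the set $S_i=z_i^H\cap z_iT_{i-1}$ is a nonempty proper subset of $z_i^H$. Hence there is $x\in X$ such that $S_i^x\neq S_i$ for at least $m/c$ indices $i$. For each of these indices we have $[z_i,x]\notin T_{i-1}$.

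Consider the subgroups $D_i=\{h\in H;\ [h,x]\in T_i\}$. They satisfy
$$C_H(x)=D_0\leq D_1\leq\dots\leq D_m\leq H,$$
and $z_i\in D_i\setminus D_{i-1}$ whenever $[z_i,x]\notin T_{i-1}$. It follows that $2^{m/c}\leq[H:C_H(x)]\leq n$, that is, $m\leq c\log n$.

We may therefore choose the sequence with $m$ as large as possible. Then every element of $X$ is central modulo $T_m$, and so $T_m=H'$.
\end{proof}

The merging of orbits in the next proof is familiar from randomized algorithms for permutation groups \cite{babai}.

\begin{proposition}\label{key} Assume Hypothesis \ref{hyp}. Then $|H'|\leq n^{7c\log n}$.
\end{proposition}
\begin{proof} We may assume that $H$ is nonabelian. Take $z_1,\dots,z_m$ as in Lemma \ref{chain} and put $\Omega=z_1^H\cup\dots\cup z_m^H$. For $L\leq H$, let $s(L)$ be the number of $L$-orbits on $\Omega$ minus the number of $H$-orbits. Thus $s(1)<mn$.

Suppose that $s(L)>0$, and let $S_1,\dots,S_t$ be the $L$-orbits which are not $H$-orbits. Clearly $t\geq s(L)$. Choose $x\in X$ such that $S_i^x\neq S_i$ for at least $t/c$ indices $i$. Each such $S_i$ lies in an orbit of $\langle L,x\rangle$ containing at least two $L$-orbits. So the number of orbits drops by at least $t/(2c)$, and
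$$s(\langle L,x\rangle)\leq\Big(1-\frac1{2c}\Big)s(L).$$

Start with $L=1$ and repeat this step as long as $s(L)>0$. After at most $\lceil2c\ln n\rceil$ steps we have $s(L)<m$. Since $s(L)$ is an integer and decreases at each step, at most $m-1$ further steps give $s(L)=0$. We obtain a subgroup $L$, generated by at most $2c\ln n+m$ elements of $X$, such that $z_j^L=z_j^H$ for all $j$.

Put $K=\langle L,z_1,\dots,z_m\rangle$. The subgroup $[H,z_j]$ is generated by $z_j^{-1}z_j^H=z_j^{-1}z_j^L$, which is a subset of $K'$. Hence $K'=H'$. Moreover, $K$ is generated by at most
$$2m+2c\ln n\leq(2+2\ln2)\,c\log n\leq\tfrac72\,c\log n$$
elements of $X$. Now apply Lemma \ref{count}.
\end{proof}

It remains to verify Hypothesis \ref{hyp} for word values. For commutators we use the following standard facts (see \cite[Chapter 1]{green}). The class of amenable groups contains the finite and the abelian groups, and is closed under extensions and directed unions. An amenable group carries a finitely additive probability measure, defined on all subsets, which is invariant under left and right multiplication.

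\begin{lemma}\label{amen} Let $G$ be amenable, and let $C_1,\dots,C_t$ be subgroups none of which contains $G'$. Then some commutator lies outside at least $t/4$ of them.
\end{lemma}
\begin{proof} Let $\nu$ be a measure on $G\times G$ of the kind just described, and put $E_i=\{(y,z);\ [y,z]\notin C_i\}$. Fix $i$ and choose $a,b\in G$ with $[a,b]\notin C_i$. For all $y,z\in G$ we have
$$[a,b]=[a,z]\,[a^b,b^{-1}z]^{-1}\quad\text{and}\quad[a,z]=[a^{-1}y,z^a]^{-1}[y,z].$$
Put $f=a^b$ and apply the second identity to both $[a,z]$ and $[f,b^{-1}z]$. We see that $[a,b]$ belongs to the subgroup generated by the commutators of the four pairs
$$(y,z),\quad(a^{-1}y,z^a),\quad(y,b^{-1}z),\quad(f^{-1}y,(b^{-1}z)^f).$$
So at least one of these pairs lies in $E_i$. Each pair is obtained from $(y,z)$ by left and right multiplication by fixed elements of $G\times G$. Thus four two-sided translates of $E_i$ cover $G\times G$, and $\nu(E_i)\geq1/4$. It follows that $\sum_i\nu(E_i)\geq t/4$, so some pair belongs to at least $t/4$ of the sets $E_i$.
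\end{proof}

For longer commutators we treat finite groups and soluble groups separately. The derived words are defined by $\delta_0=x$ and $\delta_h=[\delta_{h-1},\delta_{h-1}]$, the two entries having disjoint variables. Their verbal subgroups are the terms $G^{(h)}$ of the derived series. For $h=2$ and $C=1$, a bound of the following kind was obtained in \cite{gaps}.

\begin{lemma}\label{fin} Let $G$ be a finite group and $C$ a subgroup not containing $G^{(h)}$. Put $\epsilon_h=(3/4)^{2^h-1}$. The value of $\delta_h$ at independent uniformly random elements of $G$ lies outside $C$ with probability at least $\epsilon_h/2$.
\end{lemma}
\begin{proof} Let $\mu_h$ be the distribution of this random value; it is invariant under conjugation. We write $\E$ for expectation, using the uniform distribution when a variable ranges over a subgroup. Given a finite-dimensional unitary representation $\rho$ of $G$ and a vector $\xi$, call $\phi(g)=\|\rho(g)\xi-\xi\|^2$ a displacement function. We claim that every displacement function satisfies
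\begin{equation}\label{gap} \E_{x\sim\mu_h}\phi(x)\geq\epsilon_h\,\E_{g\in G^{(h)}}\phi(g).\end{equation}
This is trivial for $h=0$. Let $h\geq1$, put $U=G^{(h-1)}$, and use induction.

If $\alpha$ is a conjugation-invariant distribution on $G$, then $q\mapsto\E_{p\sim\alpha}\phi([p,q])$ is also a displacement function. Indeed, consider the functions $f$ from the support of $\alpha$ to the space of $\rho$, with $\|f\|^2=\E_{p\sim\alpha}\|f(p)\|^2$. The group $G$ acts unitarily on them by $(qf)(p)=f(p^q)$. For $f(p)=\rho(p)\xi$ we have $\|qf-f\|^2=\E_{p\sim\alpha}\phi([p,q])$.

Apply the induction hypothesis first with $\alpha=\mu_{h-1}$. Then, using $\phi([p,q])=\phi([q,p])$, apply it with $\alpha$ uniform on $U$. This gives
$$\E_{x\sim\mu_h}\phi(x)\geq\epsilon_{h-1}\,\E_{p\sim\mu_{h-1}}\E_{q\in U}\,\phi([p,q])\geq\epsilon_{h-1}^2\,\E_{p,q\in U}\,\phi([p,q]).$$
By Frobenius's formula, $\E_{p,q\in U}\rho([p,q])$ acts as the scalar $1/r^2$ on an irreducible $U$-submodule of dimension $r$. The sum of the submodules with $r=1$ is the space of vectors fixed by $U'$. If $\xi_1$ is the component of $\xi$ orthogonal to this space, then
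$$\E_{p,q\in U}\,\phi([p,q])\geq2\Big(1-\frac14\Big)\|\xi_1\|^2=\frac34\,\E_{g\in U'}\phi(g).$$
Since $\epsilon_h=\frac34\epsilon_{h-1}^2$, this proves (\ref{gap}).

Now let $\rho$ be the permutation representation on the left cosets of $C$, and let $\xi$ be the basis vector $C$. Then $\phi$ equals $0$ on $C$ and $2$ elsewhere. At least half of the elements of $G^{(h)}$ lie outside $C$, so the lemma follows from (\ref{gap}).
\end{proof}

\begin{lemma}\label{abel} If $C_1,\dots,C_t$ are proper subgroups of an abelian group $A$, then some element of $A$ lies outside at least $t/2$ of them.
\end{lemma}
\begin{proof} Choose $a_i\in A\setminus C_i$. Of two products $a_1^{e_1}\cdots a_t^{e_t}$ with $e_j\in\{0,1\}$ that differ only in $e_i$, at most one lies in $C_i$. Now average over all choices of the exponents.
\end{proof}

Let $w=w(x_1,\dots,x_k)$ be a multilinear commutator and $\bN=(N_1,\dots,N_k)$ a tuple of normal subgroups of $G$. Write $w(\bN)$ for the subgroup generated by the values $w(g_1,\dots,g_k)$ with $g_i\in N_i$. It is normal in $G$ and contained in every $N_i$. If $w=[u,v]$, then $w(\bN)=[u(\bN),v(\bN)]$, where each subword is evaluated at the entries corresponding to its own variables. By induction, the three subgroup lemma gives
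\begin{equation}\label{three} [w(\bN),M]\leq\prod_{i=1}^kw(N_1,\dots,[N_i,M],\dots,N_k)\end{equation}
for every normal subgroup $M$. We put
$$w^*(\bN)=\prod_{i=1}^kw(N_1,\dots,N_i',\dots,N_k).$$
The idea of passing to sections on which a word becomes linear in one entry comes from work on conciseness; compare \cite{femo}.

\begin{lemma}\label{sol} Let $w$ be a multilinear commutator in $k$ variables and $G$ a soluble group of derived length at most $d$. If none of the subgroups $C_1,\dots,C_t$ contains $w(G)$, then some $w$-value lies outside at least $t/(2d)^k$ of them.
\end{lemma}
\begin{proof} For each $j$ choose $(a_1,\dots,a_k)\in\{0,\dots,d-1\}^k$ with maximal sum such that $\bN=(G^{(a_1)},\dots,G^{(a_k)})$ satisfies $w(\bN)\not\leq C_j$. By maximality, $w^*(\bN)\leq C_j$. The same tuple is chosen for at least $t/d^k$ indices $j$. So it suffices to prove the following claim.

\smallskip
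{\it Let $N_1,\dots,N_k$ be terms of the derived series of $G$. If each of the subgroups $C_1,\dots,C_t$ contains $w^*(\bN)$ but not $w(\bN)$, then some value $w(g_1,\dots,g_k)$ with $g_i\in N_i$ lies outside at least $t/2^k$ of them.}
\smallskip

For $k=1$ this is Lemma \ref{abel} applied to $N_1/N_1'$. We use induction and write $w=[u,v]$, where $u$ and $v$ have $k_1$ and $k_2$ variables. Put $U=u(\bN)$ and $V=v(\bN)$. Let $M$ be the smallest of the subgroups $N_i$. Interchanging $u$ and $v$ only inverts the values, so we may assume that $M$ corresponds to a variable of $u$. Then $U\leq M$ and $[N_i,M]\leq N_i'$ for all $i$. By (\ref{three}),
\begin{equation}\label{cent} [w(\bN),U]\leq w^*(\bN).\end{equation}

Set
$$D_j=\{q\in V;\ [p,q]\in C_j\text{ for all }p\in U\}.$$
Since $U$ is normal, the commutator identities show that $D_j$ is a subgroup. It contains $v^*(\bN)$, because $[U,v^*(\bN)]\leq w^*(\bN)$. It does not contain $V$, because $[U,V]\not\leq C_j$. By induction, there is a value $q$ of $v$ on $\bN$ such that the set $J=\{j;\ q\notin D_j\}$ has at least $t/2^{k_2}$ elements.

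By (\ref{cent}), the map $p\mapsto[p,q]$ induces a homomorphism from $U$ to $w(\bN)/w^*(\bN)$, whose kernel contains $u^*(\bN)$. Hence, for $j\in J$, the set $E_j=\{p\in U;\ [p,q]\in C_j\}$ is a proper subgroup of $U$ containing $u^*(\bN)$. By induction again, some value $p$ of $u$ on $\bN$ lies outside $E_j$ for at least $|J|/2^{k_1}$ indices $j\in J$. The value $[p,q]$ has the required property.
\end{proof}

We now deduce the first three theorems. In each proof $H$ is the relevant verbal subgroup, $X$ is the set of word values, and $C_1,\dots,C_t$ are admissible subgroups of $H$.

\begin{proof}[Proof of Theorem \ref{main}] Here $H=G'$. Finitely many elements of $X$ generate a subgroup whose center has finite index. So $H$ is a directed union of amenable groups. As $G/H$ is abelian, $G$ is amenable. By Lemma \ref{amen}, Hypothesis \ref{hyp} holds with $c=4$. Proposition \ref{key} gives $|G''|\leq n^{28\log n}$.
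\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}] First let $w=x^2$. Then $G'\leq H$, and $G$ is amenable as in the previous proof. Suppose that $t_1$ of the subgroups $C_i$ do not contain $G'$, and that the other $t_2$ do. By Lemma \ref{amen}, some commutator lies outside at least $t_1/4$ subgroups of the first kind. Since $[a,b]=a^{-2}(ab^{-1})^2b^2$, some square lies outside at least $t_1/12$ of them. Every element of the abelian group $H/G'$ is the image of a square. So by Lemma \ref{abel} some square lies outside at least $t_2/2$ subgroups of the second kind. As $\max\{t_1/12,t_2/2\}\geq t/14$, Hypothesis \ref{hyp} holds with $c=14$, and we can take $c_w=98$.

Now let $w$ be a multilinear commutator in $k$ variables. An easy induction shows that every $\delta_k$-value is a $w$-value (see \cite[Section 3]{dms2}). In particular $G^{(k)}\leq H$. Suppose that $t_1$ of the subgroups $C_i$ do not contain $H^{(k)}$, and that the other $t_2$ do.

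Let $N$ be a normal subgroup of finite index in $H$ contained in every $C_i$. Applying Lemma \ref{fin} to $H/N$ and averaging, we find a $\delta_k$-value of $H$ outside at least $t_1/c_1$ subgroups of the first kind, where $c_1=2(4/3)^{2^k}$. This element belongs to $X$.

The group $G/H^{(k)}$ is soluble of derived length at most $2k$. By Lemma \ref{sol}, some element of $X$ lies outside at least $t_2/c_2$ subgroups of the second kind, where $c_2=(4k)^k$. Thus Hypothesis \ref{hyp} holds with $c=c_1+c_2$, and Proposition \ref{key} gives the result with $c_w=7c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}] Let $C_i$ be the stabilizer in $H$ of a nonempty proper subset $S_i$ of $y_i^H$, where $y_i\in X$. The kernel $N_i$ of the action of $G$ on $y_i^G$ has index at most $n!$. Put $N=\bigcap_iN_i$. Choose $g_1,\dots,g_k$ independently and uniformly from a transversal of $N$ in $G$, and let $x=w(g_1,\dots,g_k)$. We will show that, for each $i$, we have $x\notin C_i$ with probability at least $1/c$. Averaging then gives Hypothesis \ref{hyp}, and the theorem follows from Proposition \ref{key}.

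Since $X$ generates $H$, there are a $w$-value $a=w(a_1,\dots,a_k)$ and a point $s\in S_i$ such that $s^a\notin S_i$. If $g_j\in a_jN_i$ for all $j$, then $s^x=s^a$ and so $x\notin C_i$. This event has probability at least $(n!)^{-k}$.

For the other estimate, let $l_j$ be the number of letters $x_j^{\pm1}$ in $w$. Compute $s^a$ by applying the letters of $w$ one at a time. This uses the action of $a_j$ on at most $l_j$ points of $y_i^G$; for a letter $x_j^{-1}$ the relevant point is the one reached after that letter. If every $g_j$ agrees with $a_j$ on these points, then again $s^x=s^a$. The condition on $g_j$ defines a coset of a subgroup which contains $N$ and has index at most $n^{l_j}$. Hence $x\notin C_i$ with probability at least $n^{-l}$.
\end{proof}

\section{Examples}

We first justify the lower bound stated after Theorem \ref{main}. Let $r$ be even, and let $F$ be the free group on $a_1,b_1,\dots,a_{r/2},b_{r/2}$. Put $\Phi=F^2$ and $P=F/\Phi^2[\Phi,F]$. Then $P$ is a finite $2$-group with $[P:Z(P)]=2^r$ and $|P'|=2^{r(r-1)/2}$. The rule $a_i\mapsto b_i\mapsto(a_ib_i)^{-1}$ defines an automorphism $\sigma$ of order $3$, which acts fixed-point-freely on the Frattini quotient of $P$. So $G=P\rtimes\langle\sigma\rangle$ satisfies $G'=P$. Every element of $P$, and in particular every commutator, has at most $n=3\cdot2^{r-1}$ conjugates in $G$. Since $r>\log n-1$, we get
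$$|G''|=2^{r(r-1)/2}>n^{(\log n-3)/2}.$$

The following perfect groups serve for all the words in Theorem \ref{multi} at once. Let $P$ consist of the pairs $(A,B)$ of matrices over $\mathbb F_5$, where $A$ is $r\times2$ and $B$ is symmetric $r\times r$. Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and define
$$(A,B)(A_1,B_1)=(A+A_1,\ B+B_1+AJA_1^T-A_1JA^T).$$
Then $P'$ consists of all pairs $(0,B)$. The group $SL_2(5)$ acts on $P$ by right multiplication on $A$, and $G=P\rtimes SL_2(5)$ is perfect. The subgroup $P'$ is central in $G$ and has index $n=120\cdot5^{2r}$, so all classes of $G$ have size at most $n$. For each of the words in question, $w(G)'=G$ has order greater than $5^{r^2/2}$. This exceeds $n^{(\log n)/20}$ when $r$ is large.

The last example uses the structure of free Burnside groups. Let $F$ be the free group of rank $2$, let $e$ be a sufficiently large odd integer, and put $R=F^e$. There is an infinite sequence $A_1,A_2,\dots$ of elements of $F$, called periods, with the following properties.
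\begin{enumerate}
\item Every element of $F$ is conjugate modulo $R$ to a power of some $A_i$.
\item The group $R/[R,F]$ is free abelian, and the images of $A_1^e,A_2^e,\dots$ form a basis.
\end{enumerate}
See \cite[Theorems 19.4(1) and 31.1(2)]{olsh}. The second property is due to Ashmanov and Ol'shanskii \cite{asol}; see also \cite{adat}.

\begin{proof}[Proof of Theorem \ref{counter}] By (2), $W=R/R^p[R,F]$ is a vector space over $\mathbb F_p$ with basis $a_1,a_2,\dots$, where $a_i$ is the image of $A_i^e$. Write $\bar r$ for the image in $W$ of $r\in R$. By (1), every $g\in F$ has the form $(A_i^j)^fr$ with $f\in F$ and $r\in R$. Since $R/[R,F]$ is central in $F/[R,F]$, we have $g^e\equiv A_i^{je}r^e$ modulo $[R,F]$. As $p$ divides $e$, it follows that
\begin{equation}\label{axis}\overline{g^e}=ja_i.\end{equation}

Let $Y$ be a vector space over $\mathbb F_p$ with basis $y_1,y_2,\dots$. Define an alternating bilinear map $\beta\colon W\times W\to Y$ by $\beta(a_{2i-1},a_{2i})=y_i$, all other pairs of basis vectors being orthogonal. The group $R$ is free, so $R'/\gamma_3(R)$ is naturally isomorphic to the exterior square of $R/R'$. Hence there is an epimorphism $\theta\colon R'\to Y$ such that
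$$\theta([r,s])=\beta(\bar r,\bar s)\quad\text{for all }r,s\in R.$$
Since $F$ acts trivially on $W$, the map $\theta$ is invariant under conjugation by $F$. Its kernel $N$ is therefore normal in $F$.

Put $G=F/N$ and $H=w(G)=R/N$. Then $H'\cong Y$ is infinite. Let $x=g^eN$ be a $w$-value. The size of $x^H$ is the number of distinct commutators $[x,h]$ with $h\in H$. By (\ref{axis}), this number equals $|\beta(ja_i,W)|$, which is at most $p$.
\end{proof}

\end{document}
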